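\documentclass{elsarticle}

\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newproof{proof}{Proof}
\newdefinition{definition}[theorem]{Definition}
\newdefinition{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{\operatorname{trace}}

\begin{document}

\title{Matrix recovery for irreducible group frames}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the conjecture that every irreducible projective representation of a finite group has an orbit whose rank-one projections span the full matrix algebra. For an irreducible projective representation $\pi$ of dimension $d$ of an arbitrary compact group, we prove that almost every orbit has this property, provided that no irreducible representation occurs more than $\lceil d/2\rceil$ times in $\pi\otimes\overline{\pi}$. With rank two in place of rank one, the conjecture holds without any hypothesis; in particular, two orbits always allow matrix recovery. We deduce the rank-one conjecture for all but finitely many finite simple groups, for all large symmetric groups, and for all primitive representations of finite groups without small nonabelian composition factors. We also prove sign retrieval for every absolutely irreducible real representation of a finite group, and matrix recovery for every doubly transitive permutation group.
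\end{abstract}
\maketitle

\noindent\textbf{\small Keywords:} {\small phase retrieval; matrix recovery; sign retrieval; group frame; informationally complete measurement; geometric rank; finite simple group}

\noindent\textbf{\small AMS Subject Classification:} {\small 42C15; 20C15; 20C33; 94A12}

\section{Introduction}

Phase retrieval for frames goes back to Balan, Casazza and Edidin \cite{BCE}. It asks whether a vector $f\in\C^d$ is determined, up to a unimodular factor, by the moduli $|\langle f,\psi_i\rangle|$ of its coefficients with respect to a system $(\psi_i)_{i\in I}$.

The squared moduli are linear in the matrix $ff^*$. This leads to the stronger property of \textit{matrix recovery}, or the \textit{maximal span property} \cite{BBCE}, which requires that
\[
 \C^{d\times d}\ni A\mapsto(\langle A\psi_i,\psi_i\rangle)_{i\in I}
\]
be injective. A system with this property solves the phase retrieval problem by linear inversion. In quantum tomography, such measurements are called informationally complete, and those that are covariant under a group are of special interest \cite{DPS}.

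A generic system of $d^2$ vectors does matrix recovery. For a group frame $\pi(G)\psi$ this parameter count is not available: the frame depends on only $d$ parameters, however large the group is. Its spanning properties have therefore been studied one family of groups at a time.

\subsection*{Overview of the paper}

Matrix recovery is known for finite Heisenberg groups \cite{BF}, and for all irreducible projective representations of finite abelian groups \cite{LJBCH}; see also \cite{CH}. The question behind these papers is whether \textit{every} irreducible projective representation of a finite group does matrix recovery. We call the affirmative answer the \textit{maximal span conjecture}. Bartusel, F\"uhr and Oussa \cite{BFO} proved it for the affine groups of prime fields, and D.~Li \cite{Li} studied the conditioning of the resulting frames. F\"uhr and Oussa \cite{FO} obtained phase retrieval for sufficiently small $p$-groups of exponent $p$, and F\"uhr \cite{F} has recently treated continuous wavelet transforms. The proofs in \cite{BF,LJBCH,BFO} rest on an explicit decomposition of $\pi\otimes\overline\pi$. For the symmetric groups, and for most simple groups, no such decomposition is known.

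Our main result, Theorem \ref{thm:main}, applies to every compact group and needs no explicit decomposition. It has two consequences, stated in Corollary \ref{cor:main}. First, the conjugates of a generic positive matrix of rank two always span $\C^{d\times d}$. Second, a generic orbit does matrix recovery whenever all multiplicities in $\pi\otimes\overline\pi$ are at most $\lceil d/2\rceil$. This condition is mild: a representation that violates it fills more than a quarter of $\C^{d\times d}$ with a single isotypic component. In Theorem \ref{thm:simple} we verify the condition for all but finitely many finite simple groups, and for all groups with a minimal normal subgroup built from one of them.

Two further results complete the picture. Theorem \ref{thm:sign} solves the sign retrieval problem for all absolutely irreducible real representations of finite groups. Corollary \ref{cor:perm} treats doubly transitive and monomial representations, which include the affine examples of \cite{BFO}; these lie outside the range of the multiplicity condition. We do not settle the rank-one conjecture in full. Remark \ref{rem:open} describes what is left.

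The main argument is a dimension count for matrices of fixed rank in an invariant subspace. It adapts ideas from the theory of tensor ranks: the symmetry of geometric rank, due to Kopparty, Moshkovitz and Zuiddam \cite{KMZ}, the use of tangent spaces to determinantal varieties by Cohen and Moshkovitz \cite{CM}, and rank bounds from semistability, as in Derksen \cite{D}. Only Section \ref{sect:simple} depends on the classification of finite simple groups.

\section{Retrieval properties of group frames}

Throughout, $G$ is a compact group. A \textit{projective representation} $\pi$ on $\C^d$ is a continuous homomorphism $G\to{\rm PU}(d)$, and we write $\pi(x)$ for any unitary matrix representing the image of $x$. Ordinary unitary representations are included. The space $\C^{d\times d}$ carries the scalar product $\langle A,B\rangle=\tr(AB^*)$.

A property holds for \textit{generic} points of a real or complex vector space if it holds outside the zero set of a nonzero polynomial in the real coordinates. It then holds on an open set of full measure.

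\begin{definition}
The \textbf{conjugation representation} of $\pi$ is the unitary representation $\varrho=\pi\otimes\overline\pi$ given by
\[
 \varrho(x)A=\pi(x)A\pi(x)^*~,\qquad A\in\C^{d\times d}~.
\]
We write $W(Y)$ for the span of $\varrho(G)Y$, and call $Y$ \textbf{cyclic} if $W(Y)=\C^{d\times d}$. A vector $\psi$ \textbf{does matrix recovery} if $\psi\psi^*$ is cyclic, and $\pi$ does matrix recovery if such a vector exists.

For an orthogonal representation $\pi$ on $\R^d$, a vector $\psi\in\R^d$ \textbf{does sign retrieval} if the numbers $|\langle f,\pi(x)\psi\rangle|$, $x\in G$, determine each $f\in\R^d$ up to sign.
\end{definition}

Since $\langle A\pi(x)\psi,\pi(x)\psi\rangle=\langle A,\varrho(x)(\psi\psi^*)\rangle$, this agrees with the notion of matrix recovery in the introduction.

The following lemma lets us replace $\psi$ and $\psi^*$ by independent variables. Here and below, $u$ stands for column vectors and $v$ for row vectors.

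\begin{lemma}\label{lem:polar}
\begin{enumerate}
\item[(a)] If $P(u_1,\ldots,u_r,v_1,\ldots,v_r)$ is a nonzero complex polynomial, then $P(\psi_1,\ldots,\psi_r,\psi_1^*,\ldots,\psi_r^*)\neq0$ for generic $(\psi_1,\ldots,\psi_r)$.
\item[(b)] If some matrix of rank one is cyclic, then a generic vector does matrix recovery.
\end{enumerate}
\end{lemma}

\begin{proof}
An invertible complex linear change of variables maps the set defined by $v_i=u_i^*$ onto $\R^{2rd}$, and a nonzero polynomial does not vanish identically there. This gives (a). For (b), pick $d^2$ group elements that move the given matrix to a basis. Apply (a) to the determinant of the corresponding $d^2$ conjugates of $uv$. \qed
\end{proof}

\section{Setup: Invariant subspaces of the conjugation representation}

Let $\pi$ be irreducible. For an irreducible unitary representation $(\sigma,\mathcal H_\sigma)$ of $G$, let $d_\sigma=\dim\mathcal H_\sigma$, and put
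\[
 M_\sigma={\rm Hom}_G(\mathcal H_\sigma,\C^{d\times d})~,\qquad m_\sigma=\dim M_\sigma~.
\]
Thus $m_\sigma$ is the multiplicity of $\sigma$ in $\varrho$.

\begin{lemma}\label{lem:mult}
We have $m_\sigma\le d_\sigma$ and $m_\sigma d_\sigma\le d^2$. In particular, $m_\sigma\le d$.
\end{lemma}

\begin{proof}
The character $|\tr\pi(x)|^2$ of $\varrho$ is nonnegative, and its integral is $1$ by Schur's lemma. Its scalar product with the character of $\sigma$ is therefore at most $d_\sigma$. The second inequality compares dimensions. \qed
\end{proof}

For $Y\in\C^{d\times d}$, define the linear map
\[
 T_\sigma(Y):M_\sigma\to\mathcal H_\sigma^*~,\qquad (T_\sigma(Y)\varphi)(h)=\tr(\varphi(h)Y)~.
\]

\begin{lemma}\label{lem:rank}
If $Y$ is selfadjoint, the multiplicity of $\sigma$ in $W(Y)$ equals the rank of $T_\sigma(Y)$.
\end{lemma}

\begin{proof}
The range of $\varphi\in M_\sigma$ is invariant. Hence it is orthogonal to $W(Y)$ iff it is orthogonal to $Y$, that is, iff $T_\sigma(Y)\varphi=0$. So $\sigma$ occurs in $W(Y)^\bot$ exactly $\dim\ker T_\sigma(Y)$ times. \qed
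\end{proof}

The next lemma is the key estimate. In the whole matrix space, the matrices of rank $s$ account for a fraction at most $2s/d$ of the dimension. Irreducibility forces the same bound in every invariant subspace. Dimensions of varieties are complex dimensions.

\begin{lemma}\label{lem:strata}
Let $\mathcal U\subset\C^{d\times d}$ be a $\varrho$-invariant subspace of dimension $n$, and let $\mathcal U_s$ be the set of its elements of rank exactly $s$. Then
\[
 \dim\mathcal U_s\le\frac{2s}{d}\,n~.
\]
\end{lemma}

\begin{proof}
The set $\mathcal U_s$ is Zariski locally closed, and we may assume that it is nonempty. Choose a smooth point $A$ on a component of maximal dimension, and let $\mathcal T\subset\mathcal U$ be the tangent space at $A$. In suitable bases of domain and range, $A={\rm diag}(I_s,0)$. The matrices $X$ of rank $s$ near $A$ then satisfy $X_{22}=X_{21}X_{11}^{-1}X_{12}$. Differentiating at $A$ shows that every $B\in\mathcal T$ maps $\ker A$ into the range of $A$.

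Let $P$ and $Q$ be the orthogonal projections onto the range of $A$ and onto $(\ker A)^\bot$. Both have rank $s$. For $B\in\mathcal T$ we have $(I-P)B(I-Q)=0$, and hence
\begin{equation}\label{eqn:mass}
 \|B\|^2=\|PB\|^2+\|(I-P)BQ\|^2\le\|PB\|^2+\|BQ\|^2~.
\end{equation}
Extend an orthonormal basis of $\mathcal T$ to an orthonormal basis $B_1,\ldots,B_n$ of $\mathcal U$. The sums $\sum_iB_iB_i^*$ and $\sum_iB_i^*B_i$ do not depend on the choice of an orthonormal basis of $\mathcal U$, so they commute with $\pi(G)$. By Schur's lemma, both equal $(n/d)I$. Summing (\ref{eqn:mass}) over the basis of $\mathcal T$ now gives
\[
 \dim\mathcal T\le\sum_{i=1}^n\left(\|PB_i\|^2+\|B_iQ\|^2\right)=\frac nd\,(\tr P+\tr Q)=\frac{2s}{d}\,n~. \qquad\Box
\]
\end{proof}

\section{Sign retrieval for irreducible representations}

We begin with the real problem, where a tangent space argument gives a complete answer. The first step of the proof is modelled on the theory of locally linearly dependent operators \cite{BS}.

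\begin{theorem}\label{thm:sign}
Let $\pi$ be an absolutely irreducible orthogonal representation of a finite group $G$ on $\R^d$. Then a generic $\psi\in\R^d$ does sign retrieval.
\end{theorem}

\begin{proof}
We will use the orthogonality relation
\begin{equation}\label{eqn:schur}
 \sum_{x\in G}\langle a,\pi(x)u\rangle\langle b,\pi(x)w\rangle=\frac{|G|}{d}\langle a,b\rangle\langle u,w\rangle~.
\end{equation}
By \cite{BCE}, $\psi$ does sign retrieval iff for each $S\subset G$, one of the sets $\pi(S)\psi$ and $\pi(G\setminus S)\psi$ spans $\R^d$. For fixed $S$, failure of this condition defines an algebraic subset of $\R^d$. If the theorem is false, there is therefore a single $S$ for which the condition fails at every vector.

Linear algebra over the field of rational functions then yields a nonzero polynomial map $a:\R^d\to\R^d$ with
\begin{equation}\label{eqn:a}
 \langle a(u),\pi(x)u\rangle=0\qquad(x\in S,~u\in\R^d)~.
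\end{equation}
Let $E$ be the span of its values. We claim that
\begin{equation}\label{eqn:E}
 \dim E\ge1+d\,|S|/|G|~.
\end{equation}
Fix $u$ with $a(u)\ne0$, and define $R:E\to\R^S$ by $Re=(\langle e,\pi(x)u\rangle)_{x\in S}$. Since $Ra(u)=0$, the rank of $R$ is at most $\dim E-1$. Differentiating (\ref{eqn:a}) in a direction $w$ gives
\[
 (\langle a(u),\pi(x)w\rangle)_{x\in S}=-R(\partial_wa(u))~.
\]
As $w$ is arbitrary, the vectors $\pi(x)^Ta(u)$, $x\in S$, span a space $F$ of dimension at most $\dim E-1$. Let $P_F$ be the orthogonal projection onto $F$. Then (\ref{eqn:schur}) yields
\[
 |S|\,\|a(u)\|^2\le\sum_{x\in G}\|P_F\pi(x)^Ta(u)\|^2=\frac{|G|}{d}\|a(u)\|^2\dim F~,
\]
which proves (\ref{eqn:E}).

The same construction for $G\setminus S$ gives a polynomial map $b$ whose values span a space $E'$, and $\dim E+\dim E'\ge d+2$. On the other hand, insert $a(u)$ and $b(w)$ into (\ref{eqn:schur}). Every summand vanishes, so the polynomial $\langle a(u),b(w)\rangle\langle u,w\rangle$ is zero. Its first factor must then be zero. Thus $E\perp E'$, a contradiction. \qed
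\end{proof}

Absolute irreducibility cannot be dropped. The orbits of the rotation group of order four lie on two lines in $\R^2$, and none of them does sign retrieval.

\section{Matrix recovery for irreducible representations}

We now state the main result and its consequences.

\begin{theorem}\label{thm:main}
Let $\pi$ be an irreducible projective representation of a compact group on $\C^d$, and let $r\in\{1,2\}$. For generic $(\psi_1,\ldots,\psi_r)$, every irreducible representation $\sigma$ occurs in $W(\psi_1\psi_1^*+\cdots+\psi_r\psi_r^*)$ with multiplicity at least
\[
 \min\left(m_\sigma,\lceil rd/2\rceil\right)~.
\]
\end{theorem}

\begin{corollary}\label{cor:main}
Let $\pi$ be as in Theorem \ref{thm:main}.
\begin{enumerate}
\item[(a)] For generic $(\psi_1,\psi_2)$, the matrix $\psi_1\psi_1^*+\psi_2\psi_2^*$ is cyclic. In particular, the system $\pi(G)\psi_1\cup\pi(G)\psi_2$ does matrix recovery.
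\item[(b)] If $m_\sigma\le\lceil d/2\rceil$ for all $\sigma$, then a generic $\psi$ does matrix recovery.
\item[(c)] In general, for generic $\psi$ the space $W(\psi\psi^*)$ contains all but at most three isotypic components of $\varrho$. Each exceptional $\sigma$ satisfies $m_\sigma>\lceil d/2\rceil$ and $d/2<d_\sigma<2d$.
\end{enumerate}
\end{corollary}

The proof rests on an estimate for the set of matrices that annihilate a given invariant subspace.

\begin{proposition}\label{prop:codim}
Let $\mathcal U\subset\C^{d\times d}$ be a $\varrho$-invariant subspace of dimension $n$. Then
\[
 Z(\mathcal U)=\Big\{(u_1,\ldots,u_r,v_1,\ldots,v_r)\in\C^{2rd}:\sum_{i=1}^rv_iAu_i=0\mbox{ for all }A\in\mathcal U\Big\}
\]
has codimension at least $\min(n,rd/2)$.
\end{proposition}

\begin{proof}
We compare $Z=Z(\mathcal U)$ with
\[
 Z'=\{(A,u_1,\ldots,u_r)\in\mathcal U\times\C^{rd}:Au_1=\cdots=Au_r=0\}~.
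\]
For $u=(u_1,\ldots,u_r)$, let $j(u)$ be the rank of the map $\mathcal U\ni A\mapsto(Au_1,\ldots,Au_r)$. The fibres of $Z$ and $Z'$ over $u$ are vector spaces of dimensions $rd-j(u)$ and $n-j(u)$. Partitioning $\C^{rd}$ according to the value of $j$, we find
\begin{equation}\label{eqn:ZZ}
 \dim Z=\dim Z'+rd-n~.
\end{equation}
Next we partition $Z'$ according to the rank $s$ of $A$. By Lemma \ref{lem:strata},
\[
 \dim Z'=\max_s\left(\dim\mathcal U_s+r(d-s)\right)\le rd+\max_{0\le s\le d}\left(\min(n,2sn/d)-rs\right)~.
\]
The last expression in parentheses is linear in $s$ on $[0,d/2]$ and decreasing on $[d/2,d]$. Its maximum is therefore $\max(0,n-rd/2)$. Together with (\ref{eqn:ZZ}), this gives $\dim Z\le2rd-\min(n,rd/2)$. \qed
\end{proof}

\begin{proof}[of Theorem \ref{thm:main}]
Only finitely many $\sigma$ occur in $\varrho$, so it suffices to treat one of them. Let $\mu=\min(m_\sigma,\lceil rd/2\rceil)$, and fix a subspace $M'\subset M_\sigma$ of dimension $\mu$. Write $Y(u,v)=\sum_iu_iv_i$, and consider the variety
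\[
 \mathcal I=\{([\varphi],u,v)\in\mathbb P(M')\times\C^{2rd}:T_\sigma(Y(u,v))\varphi=0\}~.
\]
Its fibre over $[\varphi]$ is $Z(\varphi(\mathcal H_\sigma))$. By Schur's lemma, the invariant space $\varphi(\mathcal H_\sigma)$ has dimension $d_\sigma$, and $d_\sigma\ge m_\sigma$ by Lemma \ref{lem:mult}. Codimensions are integers, so Proposition \ref{prop:codim} shows that each fibre has codimension at least $\mu$. Hence
\[
 \dim\mathcal I\le(\mu-1)+(2rd-\mu)<2rd~.
\]
The projection $\mathcal I\to\C^{2rd}$ is therefore not onto. At a point outside its image, $T_\sigma(Y(u,v))$ is injective on $M'$. So some $\mu\times\mu$ minor of $T_\sigma(Y(u,v))$ is a nonzero polynomial in $(u,v)$. Lemmas \ref{lem:polar}(a) and \ref{lem:rank} finish the proof. \qed
\end{proof}

\begin{proof}[of Corollary \ref{cor:main}]
Part (a) is the case $r=2$, because $m_\sigma\le d$. Part (b) is the case $r=1$. For (c), an exceptional $\sigma$ has $d_\sigma\ge m_\sigma>\lceil d/2\rceil$. Its isotypic component thus has dimension $m_\sigma d_\sigma>d^2/4$, which leaves room for at most three such $\sigma$. Finally, $d_\sigma\le d^2/m_\sigma<2d$. \qed
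\end{proof}

\begin{remark}
In the language of \cite{DPS}, part (a) says that every irreducible projective representation of a compact group admits a covariant informationally complete measurement whose effects have rank at most two. Part (b) shows that rank one is attained after adjoining a single qubit. Indeed, take the outer tensor product of $\pi$ with the Pauli representation of $\mathbb Z_2^2$. This doubles the dimension and leaves the largest multiplicity unchanged.
\end{remark}

\begin{remark}
The hypothesis of part (b) can be read off from a character table. It also follows from simple estimates. Suppose that $G$ is finite, and that $|\tr\pi(x)|\le\varepsilon d$ for all $x\neq e$. Separating the identity in the character formula for $m_\sigma$, and applying the Cauchy--Schwarz inequality to the other terms, gives $m_\sigma\le d^2d_\sigma/|G|+\varepsilon d$. Since $d_\sigma\le|G|^{1/2}$, matrix recovery holds whenever
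\[
 d\,|G|^{-1/2}+\varepsilon\le1/2~.
\]
\end{remark}

\section{Matrix recovery for simple groups}\label{sect:simple}

In this section $G$ is finite, and $G_\pi$ denotes its image in ${\rm PU}(d)$. An irreducible $\pi$ is \textit{primitive} if $\C^d$ is not a direct sum of two or more nonzero subspaces that are permuted by $\pi(G)$.

\begin{theorem}\label{thm:simple}
There is an absolute constant $C$ with the following property. Let $\pi$ be an irreducible projective representation of a finite group $G$, and assume one of these conditions:
\begin{enumerate}
\item[(a)] $G_\pi$ has a minimal normal subgroup $S^k$, where $S$ is a nonabelian simple group with $|S|>C$.
\item[(b)] $\pi$ is primitive, and $G$ has no nonabelian composition factor of order at most $C$.
\end{enumerate}
Then a generic vector does matrix recovery.
\end{theorem}

\begin{corollary}
The maximal span conjecture holds for all but finitely many finite simple groups, and for all but finitely many symmetric groups. For all but finitely many pairs $(n,q)$, every irreducible representation of ${\rm GL}_n(q)$ does matrix recovery.
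\end{corollary}

Indeed, if $d>1$ in these cases, then $G_\pi$ has $G$, $A_n$ or ${\rm PSL}_n(q)$ as a minimal normal subgroup.

The proof requires an estimate for products of characters. Let $\tilde S$ be the universal central extension of a nonabelian simple group $S$. For an irreducible character $\alpha$ of $\tilde S$, let $[\alpha]$ be its orbit under ${\rm Aut}(S)$. Scalar products and norms of class functions refer to the uniform probability measure.

\begin{lemma}\label{lem:char}
There is a constant $C$ such that the following holds whenever $|S|>C$. Let $\alpha,\beta,\gamma$ be irreducible characters of $\tilde S$, at least one of which factors through $S$. Assume that $\alpha(1)\le\beta(1)\le\gamma(1)$ and $\gamma(1)>1$. Then
\[
 \sum_{\alpha'\in[\alpha]}\alpha'(1)\langle\alpha'\beta\gamma,1\rangle\le\frac{\beta(1)\gamma(1)}{12}~.
\]
\end{lemma}

\begin{proof}
Let $\omega=|{\rm Out}(S)|$ and $\varepsilon=1/(24\sqrt\omega)$. Put
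\[
 X=\{g\in\tilde S:|\gamma(g)|>\varepsilon\gamma(1)\}~,\qquad\xi=|X|/|\tilde S|~.
\]
The function $\Phi=\sum_{\alpha'\in[\alpha]}\alpha'$ satisfies $\|\Phi\|_2\le\sqrt\omega$ and $|\Phi|\le\omega\alpha(1)$. Divide the left side of the claim by $\beta(1)\gamma(1)$. The result is at most the mean of $|\Phi\beta\gamma|/\gamma(1)$. Applying the Cauchy--Schwarz inequality separately off $X$ and on $X$, we bound this mean by
\[
 \varepsilon\sqrt\omega+\omega\,\alpha(1)\sqrt\xi=\frac1{24}+\omega\,\alpha(1)\sqrt\xi~.
\]
Let $B$ be the largest degree of an irreducible character of $S$. By hypothesis, $\alpha(1)\le\min(\gamma(1),B)$. It therefore suffices to prove that
\begin{equation}\label{eqn:goal}
 \omega^2\min(\gamma(1),B)^2\,\xi\longrightarrow0\qquad(|S|\to\infty)~,
\end{equation}
uniformly in the nontrivial character $\gamma$. By the classification, there are two families to consider.

\smallskip
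\noindent\textit{Groups of Lie type.} Let $p$ be the characteristic, $\ell$ the rank of the ambient algebraic group, and $q$ the field parameter. For Suzuki and Ree groups, $q^2$ is the size of the field. Put $Q=q^\ell$, so that $Q\to\infty$. For large $S$, the group $\tilde S$ is the simply connected group of the given type. The standard order formulae show that $\omega$ and $|Z(\tilde S)|$ are $O(\log Q)$, and that $|S|_p^2=O(|\tilde S|/Q)$. We use four published bounds, in which $c_1,c_2>0$ are absolute constants:
\begin{enumerate}
\item[(i)] $|\gamma(g)|\le\gamma(1)^{1-c_1\log|g^{\tilde S}|/\log|\tilde S|}$ for all $g\in\tilde S$ \cite[Theorem A]{LT}.
\item[(ii)] $B=O((1+\log\ell)^{2.54})\,|S|_p$ \cite{LMT}.
\item[(iii)] Every nontrivial irreducible character of $\tilde S$ has degree at least $c_2Q$ \cite{LS}.
\item[(iv)] $S$ has at most $|S|^{0.41}$ conjugacy classes \cite{FG}.
\end{enumerate}
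By (iii), applied to the permutation character on a class, every noncentral class of $\tilde S$ has at least $c_2Q$ elements. By (i), each $g\in X$ satisfies
\begin{equation}\label{eqn:class}
 \log|g^{\tilde S}|=O(\log\log Q)\cdot\frac{\log|\tilde S|}{\log\gamma(1)}~.
\end{equation}

If $\gamma(1)\ge|\tilde S|^{1/10}$, then (\ref{eqn:class}) forces $g$ to be central for large $Q$. Thus $\xi=1/|S|$, and (ii) gives $\omega^2B^2\xi\le(\log Q)^{O(1)}/Q\to0$.

If $\gamma(1)<|\tilde S|^{1/10}$, then (\ref{eqn:class}) and (iii) give $|g^{\tilde S}|\le|S|^{o(1)}$. The set $X$ is a union of cosets of the centre, so (iv) yields $\xi\le|S|^{-0.59+o(1)}$. Since $\omega^2\gamma(1)^2\le|S|^{0.2+o(1)}$, we again obtain (\ref{eqn:goal}).

\smallskip
\noindent\textit{Alternating groups.} Let $S=A_n$ with $n$ large. Then $\omega=2$, the number $\varepsilon$ is fixed, and $\tilde S$ is the double cover. By \cite{VK}, $B^2\le n!\,e^{-c_3\sqrt n}$ with an absolute $c_3>0$. Hence (\ref{eqn:goal}) holds whenever the elements of $X$ move a bounded number of points, because then $\xi\le n^{O(1)}/n!$.

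Suppose first that $\gamma$ is faithful on $\tilde S$. Lifts of disjoint transpositions anticommute in a double cover of $S_n$. So a lift of $\tau_1\cdots\tau_8$, with $\tau_1,\ldots,\tau_9$ disjoint transpositions, is multiplied by the central involution when conjugated by a lift of $\tau_1\tau_9$. Therefore $\gamma$ vanishes on the lifts of products of eight disjoint transpositions.

Let $g\in\tilde S$ move $s$ points. Taking alternate points on each cycle gives a set $L$ with $|L|\ge s/3$ and $L\cap gL=\emptyset$. Choose $j=\lfloor s/12\rfloor$ double transpositions $h_1,\ldots,h_j$ with disjoint supports in $L$, and put $g_i=h_igh_i^{-1}\in\tilde S$. For $i\ne i'$, the image of $g_i^{-1}g_{i'}$ in $A_n$ is conjugate to $g^{-1}(h_ih_{i'})g\cdot h_ih_{i'}$, a product of eight disjoint transpositions. The matrices representing $g_1,\ldots,g_j$ are thus orthonormal for the normalized trace. Bessel's inequality, applied to the identity matrix, gives $j\,|\gamma(g)/\gamma(1)|^2\le1$. So $s$ is bounded on $X$, as required.

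Otherwise $\gamma$ is a constituent of the restriction of an irreducible character $\chi$ of $S_n$, belonging to a partition $\lambda$. We claim that $|\chi|>\varepsilon\chi(1)$ on $X$. We have $\gamma(g)/\gamma(1)=\chi(g)/\chi(1)$, unless $\lambda$ is self-conjugate and the cycle lengths of $g$ are its diagonal hook lengths $l_1,\ldots,l_t$. In that case $t\le\sqrt n$ and $|\gamma(g)|^2\le\prod_il_i\le n^{\sqrt n}$; see \cite[Section 2.5]{JK}. Filling the diagonal hooks one after another produces standard tableaux, so
\[
 2\gamma(1)=\chi(1)\ge\prod_{i=1}^t\binom{l_i-1}{(l_i-1)/2}\ge2^{n-\sqrt n}\,n^{-\sqrt n}~.
\]
Hence these exceptional $g$ are not in $X$ for large $n$, and the claim follows.

Let $f$ be the number of fixed points of $g$, or $1$ if there are none. M\"uller and Schlage-Puchta \cite{MSP} proved that, for large $n$,
\[
 |\chi(g)|\le\chi(1)^{1-\log(n/f)/(32\log n)}~.
\]
With $K=32\log(1/\varepsilon)$, each $g\in X$ therefore satisfies $\log(n/f)\le K\log n/\log\chi(1)$. Note also that the proportion of elements of $A_n$ with at least $f$ fixed points is at most $2/f!$. We distinguish three ranges.
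\begin{itemize}
\item If $\chi(1)\ge n^{n/10}$, then $n-f\le n\log(n/f)\le10K$. So the elements of $X$ move a bounded number of points.
\item If $n^{2K}\le\chi(1)<n^{n/10}$, then $f\ge n/2$, and $\gamma(1)^2\xi\le2n^{n/5}/\lceil n/2\rceil!\to0$.
\item If $\chi(1)<n^{2K}$, then $\chi(1)\ge n-1\ge\sqrt n$ gives $f\ge e^{-2K}n$, and $\gamma(1)^2\xi\le2n^{4K}/\lceil e^{-2K}n\rceil!\to0$.
\end{itemize}
This proves (\ref{eqn:goal}) in all cases. \qed
\end{proof}

\begin{proof}[of Theorem \ref{thm:simple}]
Let $C$ be the constant from Lemma \ref{lem:char}.

\smallskip
\noindent(a) We may assume $G=G_\pi$. By Corollary \ref{cor:main}(b), it suffices to exclude an irreducible $\sigma$ with $m_\sigma>d/2$. For such a $\sigma$, Lemma \ref{lem:mult} gives
\begin{equation}\label{eqn:quarter}
 \frac{m_\sigma d_\sigma}{d^2}>\frac14~,\qquad\frac{m_\sigma}{d_\sigma}\ge\frac{m_\sigma^2}{d^2}>\frac14~.
\end{equation}

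The restriction of $\pi$ to $S^k$ lifts uniquely to a representation of $\tilde S^k$. By uniqueness, the lift is compatible with the action of $G$ on $\tilde S^k$. Clifford's theorem then shows that its irreducible constituents form a single $G$-orbit $\mathcal A$, and that they occur with equal multiplicities. They are nontrivial, since $S^k\subset G_\pi$. In the same way, $\overline\pi$ and $\overline\sigma$ determine orbits $\mathcal B$ and $\mathcal C$. The characters in $\mathcal C$ factor through $S^k$.

Each irreducible character of $\tilde S^k$ is an outer product $\alpha=\alpha_1\times\cdots\times\alpha_k$. The multiset $\{[\alpha_1],\ldots,[\alpha_k]\}$ is constant on each $G$-orbit. Write $w(\mathcal A)=\sum_{\alpha\in\mathcal A}\alpha(1)^2$, and likewise for $\mathcal B$ and $\mathcal C$, and put
\[
 \Lambda=\sum_{(\alpha,\beta,\gamma)\in\mathcal A\times\mathcal B\times\mathcal C}\alpha(1)\beta(1)\gamma(1)\langle\alpha\beta\gamma,1\rangle~.
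\]
Then $\Lambda/(w(\mathcal A)w(\mathcal B))$ is the fraction of the dimension of $\pi\otimes\overline\pi$ occupied by the $\tilde S^k$-types that occur in $\sigma$. It is at least $m_\sigma d_\sigma/d^2$. Similarly, $\pi\otimes\overline\sigma$ contains $\pi$ with multiplicity $m_\sigma$, so $\Lambda/(w(\mathcal A)w(\mathcal C))\ge m_\sigma/d_\sigma$. Since $w(\mathcal A)=w(\mathcal B)$, (\ref{eqn:quarter}) yields
\begin{equation}\label{eqn:lower}
 \Lambda>\frac14\max\{w(\mathcal A)w(\mathcal B),\,w(\mathcal A)w(\mathcal C),\,w(\mathcal B)w(\mathcal C)\}~.
\end{equation}

We now bound $\Lambda$ from above. For a triple with $\langle\alpha\beta\gamma,1\rangle=\prod_j\langle\alpha_j\beta_j\gamma_j,1\rangle\ne0$, let $i$ be the first index at which $\alpha_i,\beta_i,\gamma_i$ are not all trivial. At least two of these three characters are nontrivial. Hence $i$ is determined by any two of $\alpha,\beta,\gamma$. Divide the triples into three classes, according to which of $\alpha_i,\beta_i,\gamma_i$ has the smallest degree, breaking ties arbitrarily.

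Consider the class in which $\alpha_i$ has the smallest degree. Fix $\beta$ and $\gamma$, which fixes $i$. If we also fix all $\alpha_j$ with $j\neq i$, then the orbit $[\alpha_i]$ is determined by the multiset attached to $\mathcal A$. By Lemma \ref{lem:char}, the sum of $\alpha_i(1)\langle\alpha_i\beta_i\gamma_i,1\rangle$ over the remaining choices is at most $\beta_i(1)\gamma_i(1)/12$. For $j\ne i$, the sum of $\alpha_j(1)\langle\alpha_j\beta_j\gamma_j,1\rangle$ over all irreducible $\alpha_j$ equals $\beta_j(1)\gamma_j(1)$. This class therefore contributes at most
\[
 \frac1{12}\sum_{\beta\in\mathcal B,\,\gamma\in\mathcal C}\beta(1)^2\gamma(1)^2=\frac{w(\mathcal B)w(\mathcal C)}{12}
\]
to $\Lambda$. The other two classes obey the corresponding bounds. Adding the three bounds contradicts (\ref{eqn:lower}).

\smallskip
\noindent(b) We use induction on $|G|$. Let $N$ be a minimal normal subgroup of $G$. The minimal central projections of the algebra generated by $\pi(N)$ are permuted by $G$. By primitivity there is only one, so we may write $\C^d=\mathcal H'\otimes\mathcal H''$ in such a way that this algebra is $\mathcal L(\mathcal H')\otimes I$. Since $\pi(G)$ normalizes it, $\pi=\pi'\otimes\pi''$ with projective representations $\pi'$ and $\pi''$. Here $\pi'|_N$ is irreducible, and $\pi''$ is a primitive irreducible projective representation of $G/N$.

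By induction, some $\psi''$ does matrix recovery for $\pi''$. There is also a vector $\psi'$ doing matrix recovery for $\pi'|_N$. If $N$ is abelian, this is the result of \cite{LJBCH}; it also follows from Corollary \ref{cor:main}(b), since all multiplicities are then at most $1$. If $N$ is nonabelian, then either $\dim\mathcal H'=1$ or part (a) applies.

For $\psi=\psi'\otimes\psi''$, the $N$-conjugates of $\psi\psi^*$ span $\mathcal L(\mathcal H')\otimes\psi''\psi''^*$. The $G$-conjugates of this space span $\mathcal L(\mathcal H')\otimes\mathcal L(\mathcal H'')$. So $\psi\psi^*$ is cyclic, and Lemma \ref{lem:polar}(b) gives the statement for generic vectors. \qed
\end{proof}

\section{Matrix recovery for doubly transitive permutation actions}

For the $(p-1)$-dimensional representation of $\mathbb Z_p\rtimes\mathbb Z_p^*$, the decomposition in \cite{BFO} shows that one multiplicity equals $p-2=d-1$. For $p\ge5$ these examples violate the hypothesis of Corollary \ref{cor:main}(b). They are covered by a different and elementary criterion.

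\begin{proposition}\label{prop:eigen}
Let $\pi$ be irreducible, and let $H<G$. Assume that $\pi(H)$ has a common eigenvector $u$, and that $\pi(H)w$ spans $\C^d$ for some $w$. Then a generic vector does matrix recovery.
\end{proposition}

\begin{proof}
The $H$-conjugates of $uw^*$ span $\{uz^*:z\in\C^d\}$. Since $\pi(G)u$ spans $\C^d$, the $G$-conjugates of this space span $\C^{d\times d}$. Now apply Lemma \ref{lem:polar}(b). \qed
\end{proof}

\begin{corollary}\label{cor:perm}
A generic vector does matrix recovery in each of the following cases:
\begin{enumerate}
\item[(a)] $G$ is a doubly transitive permutation group of degree $n$, acting on the vectors in $\C^n$ with sum zero.
\item[(b)] $G$ is finite, and $\pi$ is irreducible and induced from a one-dimensional representation of a subgroup $H$.
\end{enumerate}
\end{corollary}

\begin{proof}
In (a), the representation is irreducible by double transitivity. Let $\delta_0,\ldots,\delta_{n-1}$ be the standard basis and $\mathbf 1$ its sum. Take for $H$ the stabilizer of $0$, and let $u=\delta_0-\mathbf 1/n$ and $w=\delta_1-\mathbf 1/n$. The orbit $\pi(H)w=\{\delta_j-\mathbf 1/n:j\ne0\}$ spans the representation space.

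In (b), the inducing representation supplies $u$. By Frobenius reciprocity, an irreducible representation $\tau$ of $H$ occurs in $\pi|_H$ at most $[G:H]\,d_\tau/d=d_\tau$ times. So $\pi|_H$ embeds in the regular representation of $H$, and therefore has a cyclic vector $w$. \qed
\end{proof}

Part (a) strengthens the phase retrieval theorem of \cite{BFO} for triply transitive groups. Part (b) applies to all irreducible representations of finite nilpotent groups, since these are monomial.

\begin{remark}\label{rem:open}
The arguments above do not decide the following case of the maximal span conjecture. A counterexample would have to contain, in $\pi\otimes\overline\pi$, more than $\lceil d/2\rceil$ copies of one representation of degree between $d/2$ and $2d$. It could not be monomial. Every minimal normal subgroup of $G_\pi$ would be abelian, or a power of one of finitely many simple groups. We have not computed the constant $C$. For each simple group of order at most $C$, the hypothesis of Corollary \ref{cor:main}(b) is a finite condition on the character table of its universal central extension.
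\end{remark}

\begin{thebibliography}{99}

\bibitem{BBCE} R.~Balan, B.~G.~Bodmann, P.~G.~Casazza and D.~Edidin. Painless reconstruction from magnitudes of frame coefficients. \textit{J. Fourier Anal. Appl.} 15 (2009), 488--501.

\bibitem{BCE} R.~Balan, P.~Casazza and D.~Edidin. On signal reconstruction without phase. \textit{Appl. Comput. Harmon. Anal.} 20 (2006), 345--356.

\bibitem{BFO} D.~Bartusel, H.~F\"uhr and V.~Oussa. Phase retrieval for affine groups over prime fields. arXiv:2109.07123.

\bibitem{BF} I.~Bojarovska and A.~Flinth. Phase retrieval from Gabor measurements. \textit{J. Fourier Anal. Appl.} 22 (2016), 542--567.

\bibitem{BS} M.~Bre\v{s}ar and P.~\v{S}emrl. On locally linearly dependent operators and derivations. \textit{Trans. Amer. Math. Soc.} 351 (1999), 1257--1275.

\bibitem{CH} C.~Cheng and D.~Han. On twisted group frames. \textit{Linear Algebra Appl.} 569 (2019), 285--310.

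\bibitem{CM} A.~Cohen and G.~Moshkovitz. Structure vs. randomness for bilinear maps. arXiv:2102.04657.

\bibitem{DPS} G.~M.~D'Ariano, P.~Perinotti and M.~F.~Sacchi. Informationally complete measurements and group representation. \textit{J. Opt. B} 6 (2004), S487--S491.

\bibitem{D} H.~Derksen. The $G$-stable rank for tensors. arXiv:2002.08435.

\bibitem{F} H.~F\"uhr. Phase retrieval for wavelet transforms in arbitrary dimensions. arXiv:2612.03844.

\bibitem{FO} H.~F\"uhr and V.~Oussa. Phase retrieval for nilpotent groups. arXiv:2201.08654.

\bibitem{FG} J.~Fulman and R.~Guralnick. Bounds on the number and sizes of conjugacy classes in finite Chevalley groups with applications to derangements. \textit{Trans. Amer. Math. Soc.} 364 (2012), 3023--3070.

\bibitem{JK} G.~James and A.~Kerber. \textit{The Representation Theory of the Symmetric Group}. Addison-Wesley, 1981.

\bibitem{KMZ} S.~Kopparty, G.~Moshkovitz and J.~Zuiddam. Geometric rank of tensors and subrank of matrix multiplication. arXiv:2002.09472.

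\bibitem{LS} V.~Landazuri and G.~M.~Seitz. On the minimal degrees of projective representations of the finite Chevalley groups. \textit{J. Algebra} 32 (1974), 418--443.

\bibitem{LMT} M.~Larsen, G.~Malle and P.~H.~Tiep. The largest irreducible representations of simple groups. \textit{Proc. Lond. Math. Soc.} 106 (2013), 65--96.

\bibitem{LT} M.~Larsen and P.~H.~Tiep. Uniform character bounds for finite classical groups. \textit{Ann. of Math.} 200 (2024); arXiv:2403.09046.

\bibitem{Li} D.~Li. Sharp conditioning for matrix recovery by finite affine orbits. arXiv:2609.09619.

\bibitem{LJBCH} L.~Li, T.~Juste, J.~Brennan, C.~Cheng and D.~Han. Phase retrievable projective representation frames for finite abelian groups. \textit{J. Fourier Anal. Appl.} 25 (2019), 86--100.

\bibitem{MSP} T.~W.~M\"uller and J.-C.~Schlage-Puchta. Character theory of symmetric groups, subgroup growth of Fuchsian groups, and random walks. \textit{Adv. Math.} 213 (2007), 919--982.

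\bibitem{VK} A.~M.~Vershik and S.~V.~Kerov. Asymptotic of the largest and the typical dimensions of irreducible representations of a symmetric group. \textit{Funct. Anal. Appl.} 19 (1985), 21--31.

\end{thebibliography}

\end{document}
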